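\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Oc}{\mathbb O}
\newcommand{\KP}{\mathbb K\mathbb P^{2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Algebraic models of smooth projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every regular smooth projective plane is shown to be a limit of Nash planes.
Every finite jet of an incidence relation whose tangent algebra can be deformed
to a classical division algebra is realized in a projective plane with real
algebraic lines. In particular, there are real analytic projective planes of
dimension 16 which are not Moufang planes.
\end{abstract}

\sloppy
\paragraph{1. Smooth projective planes.}
Let $P$ and $L$ be compact connected manifolds of dimension $2l>0$, and let
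$F\subset P\times L$ be a closed submanifold of dimension $3l$ for which both
projections
\begin{equation}
P \stackrel{\mu}{\longleftarrow} F \stackrel{\nu}{\longrightarrow} L
\label{double}
\end{equation}
are submersions. The elements of $P$, $L$ and $F$ are called points, lines and
flags. We identify a line $\ell$ with the $l$-dimensional submanifold
$\mu\nu^{-1}(\ell)\subset P$, and we call $\nu\mu^{-1}(p)\subset L$ the pencil
of the point $p$. The triple $(P,L,F)$ is a {\em smooth projective plane} if any
two distinct lines meet exactly once and transversally, and the same is true of
the pencils of any two distinct points. Joining and intersecting are then smooth
operations. Conversely, every projective plane on manifolds of positive
dimension in which these operations are smooth has this form \cite{BI}, and $l$
is necessarily $1$, $2$, $4$ or $8$ \cite{CPP}.

A Nash manifold is a real analytic submanifold of a Euclidean space which is
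also a semialgebraic set, and a Nash map is an analytic map with semialgebraic
graph. We call a smooth projective plane a {\em Nash plane} if $P$, $L$ and $F$
are Nash manifolds. In such a plane joining and intersecting are Nash maps: they
are analytic by the implicit function theorem, and their graphs are given by
incidence conditions.

Let $\K$ be the real numbers, the complex numbers, the quaternions or the
octonions $\Oc$, and let $l=\dim_{\R}\K$. Denote by $H$ the space of Hermitian
$3\times 3$ matrices over $\K$. The {\em classical plane} is given by
$$
P=L=\KP=\{p\in H\mid p^{2}=p,\ \mathrm{tr}\,p=1\},\qquad
F_{\K}=\{(p,\ell)\mid p\ell+\ell p=0\}.
$$
A compact connected group $G$ of linear transformations of $H$ acts transitively
on $\KP$ and on $F_{\K}$, so these are non-singular real algebraic sets. The
affine points $(x,y)\in\K^{2}$ and the non-vertical lines $(s,t)\in\K^{2}$ form
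coordinate charts in which $F_{\K}$ has the equation $y=t+sx$ \cite{CPP}.

By a {\em plane with algebraic lines} we mean a smooth projective plane
$(\KP,\KP,F)$ in which $F$ is a non-singular real algebraic subset of
$\KP\times\KP$. It is a Nash plane, and all its lines and pencils are
non-singular real algebraic subsets of $\KP$.

We say that a submanifold $F'$ is $C^{m}$-close to $F$ if it is the image of an
embedding $F\to P\times L$ which is $C^{m}$-close to the inclusion.

\paragraph{2. Tangent algebras of double fibrations.}
A division algebra is a bilinear map $D:\R^{l}\times\R^{l}\to\R^{l}$ without
zero divisors. Division algebras form an open subset of the $l^{3}$-dimensional
space of all bilinear maps. Two bilinear maps are {\em isotopic} if they differ
by independent linear changes in the three copies of $\R^{l}$. We say that $D$
is {\em deformable to} $\K$ if an isotope of $D$ can be joined to the
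multiplication $(x,s)\mapsto sx$ of $\K$ by a path of division algebras.

Consider a double fibration (\ref{double}), or just its germ at a flag $z$. The
subbundles $V=\ker d\nu$ and $W=\ker d\mu$ of $TF$ have rank $l$, and
$V\cap W=0$. The Lie bracket induces a bilinear map
$$
V_{z}\times W_{z}\longrightarrow T_{z}F/(V_{z}\oplus W_{z}).
$$
Its isotopy class is the {\em tangent algebra} at $z$. Following McKay
\cite{McKay}, to whom the study of this invariant of smooth planes is due, we
call a plane {\em regular} if all its tangent algebras are division algebras.

Near $z$ there are coordinates $(x,y)$ on $P$ and $(s,t)$ on $L$, with
$x,y,s,t\in\R^{l}$ vanishing at $z$, in which $F$ has the form
$$
y=f(x,s,t)
$$
and the partial derivative $f_{t}$ is invertible. Replace $y$ by the function
which equals $t$ on the line $(0,t)$, and then replace $t$ by the value of the
new $f$ at $(0,s,t)$. We obtain $f(x,0,t)=f(0,s,t)=t$, and therefore
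\begin{equation}
f(x,s,t)=t+A(x,s), \label{normal}
\end{equation}
where $A$ is a bilinear map depending smoothly on $(x,s,t)$.

Put $\kappa=f_{t}^{-1}f_{s}$. In the coordinates $(x,s,t)$ on $F$, the bundle
$V$ is spanned by $\partial_{x}$ and the bundle $W$ by
$\partial_{s}-\kappa\,\partial_{t}$. The tangent algebra is therefore
represented by each of the bilinear maps
\begin{equation}
B=f_{xs}-f_{xt}\,\kappa,\qquad \kappa_{x}=f_{t}^{-1}B. \label{B}
\end{equation}
It depends only on the 2-jet of $F$, and at the origin it equals $A(0)$. The
classical planes are thus regular, with tangent algebra $\K$.

The same expressions control transversality. At the flag $(x,s,t)$, the tangent
space of the pencil is the graph of $-\kappa$, and the tangent space of the line
is the graph of $f_{x}$. For two points on the line $(s,t)$ we have
\begin{equation}
\kappa(x_{1},s,t)-\kappa(x_{0},s,t)=
\Bigl(\int_{0}^{1}f_{t}^{-1}B\,du\Bigr)(x_{1}-x_{0},\,\cdot\,). \label{av1}
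\end{equation}
Here the integral is taken along the arc of flags on which $s,t$ are constant
and $x=x_{0}+u(x_{1}-x_{0})$. Along a pencil we have $dt=-\kappa\,ds$, so for
two lines through the point $(x,y)$,
\begin{equation}
f_{x}(x,s_{1},t_{1})-f_{x}(x,s_{0},t_{0})=
\Bigl(\int_{0}^{1}B\,du\Bigr)(\,\cdot\,,s_{1}-s_{0}). \label{av2}
\end{equation}
This time the arc is the one on which $x,y$ are constant and
$s=s_{0}+u(s_{1}-s_{0})$. If the mean value in (\ref{av1}) is a division
algebra, then the two pencils are transversal at their common line. If the mean
value in (\ref{av2}) is a division algebra, then the two lines are transversal
at their common point.

We shall need two lemmas. The covering argument in the first is that of B\"odi
and Immervoll \cite{BI}, and the second belongs to the theory of regular planes,
cf.\ \cite{McKay}. We give the proofs because the first lemma will be applied to
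deformations which are small only in the $C^{1}$ sense. Fix Riemannian metrics
on $P$ and $L$.

\begin{lemma}\label{cover}
Let $(P,L,F)$ be a smooth projective plane and let $\delta>0$. Let $F'$ be
sufficiently $C^{1}$-close to $F$. Suppose that, for $F'$, distinct lines at
distance less than $\delta$ are transversal wherever they meet, and that so are
the pencils of distinct points at distance less than $\delta$. Then $(P,L,F')$
is a smooth projective plane.
\end{lemma}
{\em Proof}. The projections of $F'$ are submersions, and its lines and pencils
are uniformly $C^{1}$-close to those of $F$. The pairs of points at distance at
least $\delta$ form a compact set. Hence the $F'$-pencils of any such pair meet
exactly once and transversally.

Let $E$ be the $4l$-dimensional manifold of triples $(p,p',\ell)$ with
$p\neq p'$ and $(p,\ell),(p',\ell)\in F'$. Consider its projection to the
complement of the diagonal in $P\times P$. The kernel of the differential is the
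intersection of the tangent spaces of the two pencils at $\ell$, which is always
zero. The projection is proper because $L$ is compact. It is therefore a
covering. Its base is connected and some of its fibres consist of one element,
so it is a diffeomorphism. The same argument applies with points and lines
interchanged. \, $\Box$

\begin{lemma}\label{open}
If $(P,L,F)$ is a regular plane and $F'$ is sufficiently $C^{2}$-close to $F$,
then $(P,L,F')$ is a regular plane.
\end{lemma}
{\em Proof}. At each flag choose coordinates (\ref{normal}) and an open ball
about $A(0)$ which consists of division algebras. Shrink the chart until $B$ and
$f_{t}^{-1}B$ take their values in the concentric ball of half the radius.
Finitely many relatively compact subcharts cover $F$. By (\ref{B}), the
corresponding maps for $F'$ take their values in the chosen balls. In particular
the tangent algebras of $F'$ are division algebras.

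There is a $\delta>0$, independent of $F'$, such that any two flags of $F'$ at
distance less than $\delta$ which share a line or a point are joined, within one
chart, by an arc as in (\ref{av1}) or (\ref{av2}). Since balls are convex, the
mean values along these arcs are division algebras. Now Lemma~\ref{cover}
applies. \, $\Box$

\paragraph{3. The main theorems.}
The search for non-classical planes given by algebraic equations goes back to a
prize question of Het Wiskundig Genootschap from 1955. It led Segre
\cite{Segre} to non-Desarguesian planes whose lines are algebraic curves in
$\R\mathbb P^{2}$. No such examples exist in the holomorphic category
\cite{Breitsprecher}, whereas Otte \cite{Otte} found non-classical smooth planes
in all four dimensions. Immervoll \cite{Immervoll} proved that non-classical
real analytic planes, and even Nash planes, exist in dimensions 2, 4 and 8. We
know of no published analytic example in the remaining dimension 16. In this
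section we show that Nash planes are dense among regular planes in every
dimension, and that their local structure can be prescribed with great freedom.

\begin{theorem}\label{approx}
Let $(P,L,F)$ be a regular plane, where $P$ and $L$ are given any Nash
structures. Let $z_{1},\ldots,z_{k}$ be flags and let $m\geq 2$. Then there are
regular Nash planes $(P,L,F')$ such that $F'$ is arbitrarily $C^{m}$-close to
$F$ and has contact of order $m$ with $F$ at each $z_{i}$. If $P=L=\KP$ and the
submanifold $F$ is isotopic to $F_{\K}$, then these can be taken to be planes
with algebraic lines.
\end{theorem}
{\em Proof}. We use the Weierstrass theorem in the following form. A smooth
function on a compact submanifold of a Euclidean space is a $C^{m}$-limit of
polynomials having the same $m$-jets at finitely many given points. Indeed, one
first approximates, and then corrects the jets by a small linear combination of
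finitely many fixed polynomials.

By Nash's theorem \cite{Nash}, every compact manifold is diffeomorphic to a Nash
manifold. So $F$ is the image of a smooth embedding
$\iota:F_{0}\to P\times L\subset\R^{N}$, where $F_{0}$ is a compact Nash
manifold. The nearest point retraction $r$ of a tubular neighbourhood onto
$P\times L$ is a Nash map \cite[\S 8.9]{BCR}. Approximate $\iota$ by a
polynomial map $\iota'$ with the same $m$-jets at the points
$\iota^{-1}(z_{i})$. Then $r\circ\iota'$ is a Nash embedding. Its image $F'$ is
a Nash submanifold which is $C^{m}$-close to $F$ and has the required contact
with it. By Lemma~\ref{open} it defines a regular plane.

The image of a regular map need not be an algebraic set, so for the last
assertion we obtain $F'$ as a preimage. We use an algebraic spray, a device of
Gromov which was brought into real algebraic approximation by Bochnak and
Kucharz \cite{BKu}. Put $M=\KP\times\KP$. Choose circle subgroups
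$c_{1},\ldots,c_{n}$ of $G\times G$ whose generators span its Lie algebra. This
is possible because the directions of circle subgroups are dense in the Lie
algebra of each maximal torus. The matrix entries of $c_{j}(\theta)$ on
$H\oplus H$ are trigonometric polynomials in $\theta$. Hence
$$
\sigma(a,z)=c_{1}(2\arctan a_{1})\cdots c_{n}(2\arctan a_{n})\,z
$$
is a regular map $\R^{n}\times M\to M$, that is, a rational map without real
poles.

We have $\sigma(0,z)=z$, and the derivative of $\sigma$ with respect to $a$ at
$a=0$ maps $\R^{n}$ onto $T_{z}M$. The orthogonal complements of its kernels
form a vector bundle over $M$. The map $(a,z)\mapsto(z,\sigma(a,z))$ takes a
neighbourhood of the zero section of this bundle diffeomorphically onto a
neighbourhood of the diagonal in $M\times M$. Consequently, whenever two smooth
maps $\phi_{0},\phi_{1}:M\to M$ are uniformly close, we can write
$\phi_{1}(z)=\sigma(a(z),\phi_{0}(z))$ with a smooth function $a:M\to\R^{n}$.

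By the isotopy extension theorem, $F=\phi^{-1}(F_{\K})$ for a diffeomorphism
$\phi$ of $M$ which is isotopic to the identity. Subdividing the isotopy we get
$$
\phi(z)=\sigma\bigl(a^{(q)}(z),\,\sigma\bigl(a^{(q-1)}(z),\ldots,
\sigma(a^{(1)}(z),z)\ldots\bigr)\bigr)
$$
with smooth functions $a^{(1)},\ldots,a^{(q)}$. Replace these by polynomial
approximations with the same $m$-jets at the flags $z_{i}$. The result is a
regular map $g:M\to M$ which is $C^{m}$-close to $\phi$ and has the same
$m$-jets at the $z_{i}$. In particular $g$ is a diffeomorphism. Thus
$F'=g^{-1}(F_{\K})$ is a non-singular algebraic set which is close to $F$ and
has the required contact with it. Lemma~\ref{open} completes the proof.
\, $\Box$

\medskip

The next theorem provides regular planes whose tangent algebras are far from the
classical one.

\begin{theorem}\label{germ}
Consider a germ of a double fibration {\em (\ref{double})} whose tangent algebra
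at the base flag is a division algebra deformable to $\K$. This germ is
isomorphic to the germ at some flag of a regular plane $(\KP,\KP,F)$ with $F$
isotopic to $F_{\K}$.
\end{theorem}
{\em Proof}. Write the germ as $y=f_{0}(x,s,t)$ in the form (\ref{normal}), and
put $D=A(0)$. Linear changes of $x$, of $s$, and simultaneously of $t$ and $y$
preserve this form and replace $D$ by an arbitrary isotope. We may therefore
assume that there is a smooth path of division algebras $D_{\tau}$, $\tau\in\R$,
such that $D_{\tau}=D$ for $\tau\leq -2$ and $D_{\tau}(x,s)=sx$ for
$\tau\geq -1$.

We first insert the germ $y=t+D(x,s)$ into the classical plane by means of a
logarithmic cut-off. In the affine coordinates of Section~1 put
$$
\rho=\bigl(|x|^{4}+|s|^{4}+|t|^{2}\bigr)^{1/4},\qquad
\tau=\varepsilon\log\rho,\qquad
f(x,s,t)=t+D_{\tau}(x,s),
$$
where $0<\varepsilon<1/2$. We have $f=t+D(x,s)$ for
$\rho\leq e^{-2/\varepsilon}$, so $f$ is smooth at the origin. We also have
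$f=t+sx$ for $\rho\geq e^{-1/\varepsilon}$. Let $F_{\varepsilon}$ be the
submanifold obtained from $F_{\K}$ by replacing the graph $y=t+sx$ with the
graph $y=f(x,s,t)$. Linear interpolation between the two graphs is an isotopy
from $F_{\K}$ to $F_{\varepsilon}$.

All constants in the following estimates depend only on the path $D_{\tau}$. The
function $\rho$ is smooth away from the origin. It is homogeneous of degree one
when $x,s,t$ are given the weights $1,1,2$. Hence a first or second partial
derivative of $D_{\tau}$ of total weight $w$ is $O(\varepsilon\rho^{-w})$. Since
$|x|,|s|\leq\rho$, we find
\begin{gather*}
f_{t}=I+O(\varepsilon),\qquad f_{x}=O(\rho),\qquad f_{s}=O(\rho),\\
f_{xs}=D_{\tau}+O(\varepsilon),\qquad f_{xt}=O(\varepsilon/\rho).
\end{gather*}
The modification is supported in $\rho\leq e^{-1/\varepsilon}$, so the first
three estimates show that $F_{\varepsilon}$ tends to $F_{\K}$ in the $C^{1}$
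topology as $\varepsilon\to 0$. The first one also shows that, for small
$\varepsilon$, the map $t\mapsto f(x,s,t)$ is a diffeomorphism of $\R^{l}$. The
arcs in (\ref{av1}) and (\ref{av2}) are therefore defined for all pairs of flags
in the chart which share a line or a point. Substitution in (\ref{B}) gives
\begin{equation}
B=D_{\tau}+O(\varepsilon),\qquad f_{t}^{-1}B=D_{\tau}+O(\varepsilon).
\label{near}
\end{equation}

We now estimate the mean values of these maps along an arc of either kind. The
function $\rho$ is comparable, up to constant factors, with
$|x|+|s|+|t|^{1/2}$. On $F_{\varepsilon}$ we have $|y-t|=O(|x||s|)$, so it is
comparable with $|x|+|s|+|y|^{1/2}$ as well. On both kinds of arc, then, $\rho$
is comparable with a function
$$
r(u)=|a+ub|+c,\qquad 0\leq u\leq 1,
$$
where $a,b\in\R^{l}$, $b\neq 0$ and $c\geq 0$.

Let $R$ be the maximum of $r$, and let $J$ be the set on which
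$r\leq\varepsilon R$. The function $r$ has Lipschitz constant $|b|$, so
$|b|\geq R/2$ if $J$ is non-empty. On $J$ we have $|a+ub|\leq\varepsilon R$.
Hence the length of $J$ is at most
$$
2\varepsilon R/|b|\leq 4\varepsilon .
$$
Outside $J$ we have $\varepsilon R\leq r\leq R$, and so
$$
\tau=\varepsilon\log R+O\bigl(\varepsilon\log(1/\varepsilon)\bigr).
$$
The path $D_{\tau}$ is bounded and Lipschitz in $\tau$. By (\ref{near}), the
mean value in (\ref{av1}) or (\ref{av2}) is therefore
\begin{equation}
D_{\varepsilon\log R}+O\bigl(\varepsilon\log(1/\varepsilon)\bigr),
\label{mean}
\end{equation}
uniformly over all arcs. The algebras $D_{\tau}$ form a compact subset of the
open set of division algebras. Thus, for small $\varepsilon$, all the maps
(\ref{near}) and (\ref{mean}) are division algebras.

Let $C$ be the compact set $|x|,|y|,|s|,|t|\leq 1$ in $\KP\times\KP$. Fix
$\delta>0$ such that the $\delta$-neighbourhood of $C$ lies in the affine chart.
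For small $\varepsilon$ the submanifolds $F_{\varepsilon}$ and $F_{\K}$ coincide
outside $C$. Consider two distinct flags of $F_{\varepsilon}$ at distance less
than $\delta$ which share a line or a point. If neither lies in $C$, the
transversality required in Lemma~\ref{cover} is inherited from the classical
plane. Otherwise both lie in the chart, and it follows from (\ref{mean}). Hence
$F_{\varepsilon}$ defines a smooth projective plane for small $\varepsilon$, and
this plane is regular by (\ref{near}).

Fix such an $\varepsilon$. Near the origin
$$
f_{0}-f=(A-A(0))(x,s)=O\bigl(|(x,s,t)|^{3}\bigr).
$$
Let $\chi$ be a compactly supported smooth function which equals $1$ near the
origin. Then $\chi\bigl((x,s,t)/\lambda\bigr)\,(f_{0}-f)$ has $C^{2}$-norm
$O(\lambda)$ as $\lambda\to 0$. Add this function to $f$. For small $\lambda$
the resulting submanifold $F$ defines a regular plane by Lemma~\ref{open}. It is
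isotopic to $F_{\K}$, and its germ at the origin is the given one. \, $\Box$

\medskip

Applying Theorem~\ref{approx} to this plane, we obtain the following result.

\begin{corollary}\label{jet}
Every finite jet of a germ as in Theorem~{\em\ref{germ}} occurs at a flag of a
regular plane with algebraic lines. In particular, every division algebra which
is deformable to $\K$ is a tangent algebra of such a plane.
\end{corollary}

We end this section by noting the limits of the argument. Regularity is used in
Lemma~\ref{open}, and we do not prove that a smooth plane which fails to be
regular is a limit of analytic planes. Nor do we decide whether the
deformability assumption in Theorem~\ref{germ} can be dropped. The applications
below do not depend on either question.

\paragraph{4. Applications and examples.}
The 16-dimensional planes are the first application. The classical one is a
Moufang plane. This means that it satisfies the little Desargues theorem, that
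is, the theorem of Desargues in the case where the centre of perspectivity lies
on the axis. B\"odi \cite{Bodi} proved that a smooth 16-dimensional plane whose
collineation group has dimension at least 39 is classical. Analyticity, on the
other hand, does not force this, and a counterexample can be written down
explicitly.

\begin{corollary}\label{sixteen}
There is a $16$-dimensional plane with algebraic lines which is not a Moufang
plane and which admits the compact group $G_{2}$ as a group of collineations.
\end{corollary}
{\em Proof}. The points and lines of the real subplane of $\Oc\mathbb P^{2}$ are
the matrices $ee^{T}$, where $e\in\R^{3}$ is a unit vector, and incidence means
orthogonality of the vectors. Choose in this subplane a non-degenerate Desargues
configuration whose centre lies on its axis. It has ten points, ten lines and
thirty-one flags $z_{0},\ldots,z_{30}$. Let $z_{0}=(p_{0},\ell_{0})$ be the flag
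formed by the intersection point of the third pair of sides and the axis.

Let $R_{\theta}\in SO(3)$ be the rotation through the angle $\theta$ in the
plane spanned by the two orthogonal vectors which represent $p_{0}$ and
$\ell_{0}$. It acts on $\Oc\mathbb P^{2}$ by conjugation of matrices. For
$0<|\theta|<\pi$ the line $R_{\theta}\ell_{0}$ does not pass through $p_{0}$.
For $z=(p,\ell)$ put
$$
\theta(z)=2\arctan\Bigl(\varepsilon\prod_{i=1}^{30}|z-z_{i}|^{2}\Bigr),\qquad
g(p,\ell)=(p,\,R_{\theta(z)}\ell),\qquad F=g^{-1}(F_{\Oc}),
$$
where $|\cdot|$ is the Euclidean norm on $H\oplus H$. The map $g$ is regular and
tends to the identity in the $C^{\infty}$ topology as $\varepsilon\to 0$. By
Lemma~\ref{open}, the set $F$ defines a plane with algebraic lines for small
$\varepsilon\neq 0$.

This plane contains the flags $z_{1},\ldots,z_{30}$ but not $z_{0}$. The
non-incident pairs of the configuration remain non-incident when $\varepsilon$
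is small. So the hypotheses of the little Desargues theorem hold and its
conclusion fails.

Finally, $G_{2}=\mathrm{Aut}\,\Oc$ acts on $H$ entry by entry. It preserves
$F_{\Oc}$ and the norm, fixes each $z_{i}$, and commutes with $SO(3)$. It
therefore commutes with $g$ and preserves $F$. \, $\Box$

\medskip

These planes are close to the classical one. To obtain examples of a different
kind, write an octonion as $x=x_{0}+x'$ with $x_{0}$ real and $x'$ imaginary,
and consider the multiplications
$$
D^{(c)}(x,s)=sx-c\,\langle x',s'\rangle,\qquad c>-1 .
$$
For $x'\neq 0$ the operator $D^{(c)}(x,\cdot\,)$ preserves the plane spanned by
$1$ and $x'$, where it acts by
$$
1\longmapsto x_{0}+x',\qquad x'\longmapsto -(1+c)|x'|^{2}+x_{0}x' .
$$
On the orthogonal complement it is ordinary right multiplication by $x$. Hence
\begin{equation}
\det D^{(c)}(x,\cdot\,)=\bigl(x_{0}^{2}+(1+c)|x'|^{2}\bigr)\,|x|^{6}.
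\label{det}
\end{equation}
So each $D^{(c)}$ is a division algebra, and varying $c$ deforms it to $\Oc$.

An isotopy changes the polynomial (\ref{det}) by a linear substitution and a
constant factor. The eigenvalues of the first quadratic factor with respect to
$|x|^{2}$ are $1$, with multiplicity one, and $1+c$, with multiplicity seven. By
unique factorization their ratio is an invariant, so the algebras $D^{(c)}$ are
pairwise non-isotopic. By Corollary~\ref{jet} each of them is a tangent algebra
of a 16-dimensional plane with algebraic lines. A continuous isomorphism between
smooth projective planes is smooth \cite{BKr}, and so it preserves tangent
algebras. None of the planes with $c\neq 0$ is therefore isomorphic, as a
topological plane, to the octonion plane.

Tangent algebras also show how many planes with algebraic lines there are. Let
$l=4$ or $8$, and choose $k$ distinct flags of the classical plane. Near the
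$i$-th flag replace the equation $y=t+sx$ by
$$
y=t+sx+\chi_{i}\,E_{i}(x,s),
$$
where the $\chi_{i}$ are fixed cut-off functions with disjoint supports and the
$E_{i}$ are small bilinear maps. By Lemma~\ref{open} and Theorem~\ref{approx},
every $k$-tuple of algebras in some open subset of $\R^{kl^{3}}$ occurs as a
$k$-tuple of tangent algebras of a plane with algebraic lines.

Now take any smooth family of planes with $d$ parameters. The $k$-tuples of its
tangent algebras, written in all possible bases, form the image of a smooth map
defined on a manifold of dimension $d+k(3l+3l^{2})$. For $l=4$ and $l=8$ this
dimension is less than $kl^{3}$ when $k$ is large, so the image has measure
zero. Thus, in dimensions 8 and 16, no finite-dimensional smooth family contains
all planes with algebraic lines up to continuous isomorphism.

\end{document}
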